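\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathbf{H}}
\newcommand{\Sft}{\widetilde{\mathrm{SL}_2(\R)}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title[Quadratic growth of virtual Seifert volume]{Positive simplicial volume implies at least quadratic growth of virtual Seifert volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derbez, Liu, Sun and Wang proved that a closed orientable $3$-manifold of positive simplicial volume has finite covers whose Seifert volume is arbitrarily large compared with the covering degree. We give a short proof, which also shows that the growth is at least quadratic along a tower of covers. The representations are built directly from three crossing quasi-Fuchsian surfaces, and the leading term of their volume is a multiple of the area of a square. No virtual domination theorem is used, and hyperbolic and mixed manifolds are treated together.
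\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Seifert volume of Brooks and Goldman \cite{BG1,BG2} bounds mapping degrees between $3$-manifolds, just as the simplicial volume does. It is not multiplicative under finite covers, however, and so one may ask how fast it grows. A lower bound requires representations whose volume can be computed. The purpose of this paper is to construct such representations in a simple way.

We first fix notation. Let
$$G=\mathrm{Iso}_e\Sft\cong\R\times_\Z\Sft$$
be the identity component of the isometry group of Seifert geometry. For a closed connected oriented $3$-manifold $N$, every representation $\rho\co\pi_1N\to G$ has a volume $\vol(N,\rho)$. The \emph{Seifert volume} $\SV(N)$ is the largest value of $|\vol(N,\rho)|$. The following is the main result of Derbez, Liu, Sun and Wang \cite[Theorems 1.6 and 1.8]{DLSW}.

\begin{theorem}\label{unbounded}
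Let $M$ be a closed connected oriented $3$-manifold of positive simplicial volume. Then the ratio $\SV(M')/[M':M]$ is unbounded as $M'$ ranges over the finite covers of $M$. In particular, some finite cover has positive Seifert volume.
\end{theorem}

For hyperbolic $M$, their proof combines Gaifullin's realization of cycles \cite{Ga} with Sun's virtual domination theorem \cite{Su1}, which depends on \cite{KM,Ag} and on the homology theory of good pants in \cite{LM}. For mixed $M$, they Dehn fill a hyperbolic piece and transport representations back to covers of $M$. This step uses the virtual extension theorem and the Chern--Simons additivity principle of \cite{DLW1}, together with class inversions and CI completions. Today it can be replaced by Sun's later virtual domination theorem for mixed manifolds \cite{Su2}, which moves the work into that theorem.

We use none of these constructions, and we obtain a stronger conclusion.

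\begin{theorem}\label{quadratic}
Let $M$ be a closed connected oriented $3$-manifold of positive simplicial volume. There exist a constant $c>0$ and a tower of finite covers $\cdots\to M_2\to M_1\to M$, with degrees tending to infinity, such that
$$\SV(M_k)\,\geq\,c\cdot[M_k:M]^2\qquad\text{for all }k.$$
\end{theorem}

Theorem \ref{unbounded} follows on dividing by $[M_k:M]$.

Here is the idea. If a map to a hyperbolic surface pulls the area form back to an exact form $d\theta$, then $\int\theta\wedge d\theta$ is the volume of a representation. On a $3$-torus, the form $\theta=\alpha(t)\,dx+\beta(t)\,dy$ has $|\int\theta\wedge d\theta|$ equal to twice the area enclosed by the plane curve $(\alpha,\beta)$. For a square this is quadratic in the length of the curve. Along each side of the square, $d\theta$ is pulled back from a $2$-torus, and we need to replace that torus by a hyperbolic surface. This is possible if the map to the $2$-torus lifts to a branched cover away from the branch point. We show that three quasi-Fuchsian surfaces, crossing like coordinate planes, virtually define a map to the $3$-torus for which such lifts exist.

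Beyond geometrization and classical facts, the proof quotes three general theorems: the ubiquity of quasi-Fuchsian surfaces, the separability of double cosets in Kleinian groups, and the virtual extension of finite covers of a JSJ piece. The first two are deep. They descend from the work of Kahn--Markovic, Wise and Agol, on which the earlier proofs also rest. None of the three concerns volumes of representations or mapping degrees.

\begin{remark}
Several ideas are borrowed. From \cite{Su1} we take the device of defining a map on a $\pi_1$-injective submanifold of a finite cover and collapsing the rest. The integral $\int\theta\wedge d\theta$ is Whitehead's formula for the Hopf invariant \cite{Wh}, and its relation to volume is in the spirit of \cite{BG1,BG2}. For graph manifolds, Derbez, Liu and Wang \cite{DLW2} express volumes by a quadratic form and find examples of superlinear growth. The sources of Lemmas \ref{cosets} and \ref{forest} are given where they appear.
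\end{remark}

Section \ref{Sec-prelim} states the quoted theorems and proves the volume formula. Section \ref{Sec-growth} derives quadratic growth from a suitable map to the $3$-torus. Section \ref{Sec-existence} constructs that map and proves Theorem \ref{quadratic}. Section \ref{Sec-rates} records a question.

\section{Preliminaries}\label{Sec-prelim}

\subsection{Surfaces and covers of hyperbolic pieces}
A \emph{hyperbolic piece} of a closed oriented irreducible $3$-manifold is a component of the complement of the JSJ tori that is diffeomorphic to $\Hi^3/\Gamma$, for a torsion-free lattice $\Gamma\subset\mathrm{PSL}(2,\mathbb{C})$. It may be the whole manifold. By geometrization and \cite{Gr,So}, a closed oriented $3$-manifold of positive simplicial volume has an irreducible summand with a hyperbolic piece.

Let $\Gamma$ be a torsion-free lattice. The next theorem is due to Kahn and Markovic \cite{KM} in the cocompact case, and to Cooper and Futer in general.

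\begin{theorem}[{\cite[Theorem 1.1]{CF}}]\label{ubiquity}
Any two geodesic planes at positive distance in $\Hi^3$ are separated by an elevation of a closed quasi-Fuchsian surface in $\Hi^3/\Gamma$. That is, they are separated by a properly embedded plane $S$, invariant under a convex cocompact subgroup $H\subset\Gamma$, with $S/H$ closed and orientable.
\end{theorem}

A subset of a group is \emph{separable} if it is closed in the profinite topology. The following statement builds on \cite{Ag,Wi}.

\begin{theorem}[{\cite[Theorem 2.2]{MM}}]\label{separability}
For finitely generated subgroups $H,H'\subset\Gamma$, the set $HH'$ is separable in $\Gamma$. In particular, finitely generated subgroups are separable.
\end{theorem}

Finally, we need to pass from covers of a piece to covers of the manifold.

\begin{theorem}[{\cite[Theorem A]{WZ}}]\label{efficiency}
Let $\Hi^3/\Gamma$ be a hyperbolic piece of a closed oriented irreducible $3$-manifold $M$. Every finite-index subgroup of $\Gamma$ contains $\Gamma\cap\Delta$ for some finite-index subgroup $\Delta\subset\pi_1M$.
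\end{theorem}

\subsection{Seifert volume and maps to surfaces}
Write $\omega$ for the area form of $\Hi^2$ and of its oriented quotients, and choose a primitive $\mu$ of $\omega$ on $\Hi^2$. Seifert geometry is modeled on $\Hi^2\times\R$ with the metric $g_{\Hi^2}+\lambda^2$, where $\lambda=ds+\mu$ and $s$ is the coordinate on $\R$. The volume form is $\lambda\wedge d\lambda$. The group $G$ preserves $\lambda$, and it is a central extension of $\mathrm{PSL}(2,\R)$ by the vertical translations.

Given $\rho\co\pi_1N\to G$, take any smooth $\rho$-equivariant map $D$ from the universal cover $\widetilde N$ to $\Hi^2\times\R$. The number
$$\vol(N,\rho)=\int_ND^*(\lambda\wedge d\lambda)$$
does not depend on $D$. Pulling back representations shows that $\SV(N')\geq\SV(N)$ whenever there is a degree-one map $N'\to N$.

\begin{lemma}\label{hopf}
Let $h\co N\to\Sigma$ be a smooth map from a closed connected oriented $3$-manifold to a closed oriented hyperbolic surface. If $h^*\omega=d\theta$, then
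$$\SV(N)\,\geq\,\Big|\int_N\theta\wedge d\theta\,\Big|.$$
\end{lemma}

\begin{proof}
Lift $h$ to $\tilde h\co\widetilde N\to\Hi^2$. The form $\theta-\tilde h^*\mu$ on $\widetilde N$ is closed, so it equals $d\sigma$ for some function $\sigma$. Then $D=(\tilde h,\sigma)$ satisfies $D^*\lambda=\theta$.

Let $\gamma\in\pi_1N$, and let $g\in G$ lie over $h_*\gamma\in\pi_1\Sigma\subset\mathrm{PSL}(2,\R)$. The maps $D\circ\gamma$ and $g\circ D$ have the same projection to $\Hi^2$, and both pull $\lambda$ back to $\theta$. So they differ by a constant vertical translation. Hence exactly one element $\rho(\gamma)\in G$ over $h_*\gamma$ satisfies $D\circ\gamma=\rho(\gamma)\circ D$. By uniqueness $\rho$ is a homomorphism, and $\vol(N,\rho)=\int_N\theta\wedge d\theta$.
\end{proof}

\section{Admissible maps imply quadratic growth}\label{Sec-growth}

In this section we reduce the problem to a lifting property of maps to tori.

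\subsection{Admissible maps}
Write $T^k=(\R/\Z)^k$. Give $T^2$ the coordinates $(x,z)$, and let $o=(0,0)$. The group $\pi_1(T^2\setminus o)$ is freely generated by the circles $a=\{z=\frac12\}$ and $b=\{x=\frac12\}$. Let
$$q\co Q\longrightarrow T^2\setminus o$$
be the five-sheeted cover in which $a$ acts on the fiber $\Z/5$ by $k\mapsto k+1$, and $b$ acts by $k\mapsto-k$.

\begin{definition}
A smooth map $f$ from a manifold to $T^2$ is \emph{liftable} if its restriction to $f^{-1}(T^2\setminus o)$ lifts to $Q$. A smooth map $(x,y,z)\co W\to T^3$ from a closed connected oriented $3$-manifold is \emph{admissible} if it has nonzero degree and the four maps $(\pm x,z)$, $(\pm y,z)$ are liftable.
\end{definition}

\begin{theorem}\label{growth}
Let $(x,y,z)\co W\to T^3$ be admissible of degree $\delta$. Let $W'_n$ be the connected cover of $W$ defined by the kernel of $z_*\co\pi_1W\to\Z\to\Z/4n$. For all large $n$,
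$$\SV(W'_n)\geq12n^2\qquad\text{and}\qquad 4n/|\delta|\leq[W'_n:W]\leq4n.$$
\end{theorem}

Fix a closed oriented hyperbolic surface $\Sigma$ of genus two and a point $*\in\Sigma$. Fix also a smooth function $\varphi\geq0$ on $\R/\Z$, with support in $(0,\frac12)$ and integral $4\pi/5$.

\begin{lemma}\label{block}
If $f=(x,z)\co W\to T^2$ is liftable, there exist a smooth map $h\co W\to\Sigma$ and a $1$-form $\kappa$ on $W$ such that
$$h^*\omega=\varphi(z)\,dz\wedge dx+d\kappa,$$
and such that $h=*$ and $\kappa=0$ near $\{z=\frac12\}$.
\end{lemma}

\begin{proof}
Consider the open pair of pants $P=T^2\setminus(a\cup o)$, oriented by $dz\wedge dx$. Up to conjugacy and inversion, the loops around its ends are $a$, $a$ and $[a,b]$. Each acts on $\Z/5$ as a $5$-cycle, the last one by $k\mapsto k\pm2$. So $P'=q^{-1}(P)$ is connected, has three ends, and has Euler characteristic $-5$. Its genus is therefore two. Identify $P'$ with $\Sigma$ minus three points, and collapse a disk containing these points. This gives a smooth map $r\co P'\to\Sigma$, equal to $*$ outside a compact set, with $\int_{P'}r^*\omega=4\pi$.

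The form $\eta=\varphi(z)\,dz\wedge dx$ has compact support in $P$, and $\int_{P'}q^*\eta=4\pi$ as well. Since $P'$ is connected,
$$r^*\omega=q^*\eta+d\kappa_0$$
for some compactly supported $1$-form $\kappa_0$. Choose a compact set $Z\subset P$ containing the support of $\eta$, such that $r=*$ and $\kappa_0=0$ outside $q^{-1}(Z)$.

Let $\tilde f$ be a lift of $f$ over $T^2\setminus o$. On $f^{-1}(P)$, put $h=r\circ\tilde f$ and $\kappa=\tilde f^*\kappa_0$. On $W\setminus f^{-1}(Z)$, put $h=*$ and $\kappa=0$. These two open sets cover $W$, the definitions agree on the overlap, and the required identity holds on each. The second set contains $\{z=\frac12\}$.
\end{proof}

\subsection{Proof of Theorem \ref{growth}}

\subsubsection{Construction of $(h,\theta)$}
Put $(x_1,x_2,x_3,x_4)=(x,y,-x,-y)$, and let $(h_j,\kappa_j)$ be given by Lemma \ref{block} for the map $(x_j,z)$. Consider the possibly disconnected $4n$-sheeted cover
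$$W_n=\{(w,t)\in W\times\R/4n\Z\,:\,z(w)\equiv t\bmod 1\}.$$
We keep the same names for maps and forms pulled back from $W$, so $dz=dt$. The map
$$F_n=(x,y,t)\co W_n\longrightarrow T^2\times\R/4n\Z$$
is the pull-back of $(x,y,z)$ along a cover of $T^3$, so its total degree is $\delta$.

Divide $W_n$ into the four blocks
$$B_j=\{(j-1)n+\tfrac12\leq t\leq jn+\tfrac12\},\qquad j=1,2,3,4.$$
Put $h=h_j$ and $\kappa=\kappa_j$ on $B_j$. The blocks meet only where $z=\frac12$, so $h\co W_n\to\Sigma$ and $\kappa$ are smooth.

Let $(\alpha,\beta)\co\R/4n\Z\to\R^2$ be a curve whose velocity on these four intervals is $\varphi(t)$ times $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$, respectively. It is smooth, and it runs once around a square of side $4\pi n/5$. Put
$$\theta_0=\alpha(t)\,dx+\beta(t)\,dy,\qquad\theta=\theta_0+\kappa.$$
On $B_j$ we have $d\theta_0=\varphi(z)\,dz\wedge dx_j$. Hence $h^*\omega=d\theta$ on all of $W_n$.

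\subsubsection{Computation of the volume}
By Stokes' theorem,
$$\int_{W_n}\theta\wedge d\theta=\int_{W_n}\theta_0\wedge d\theta_0+\int_{W_n}\kappa\wedge(2\,d\theta_0+d\kappa).$$
The first integrand on the right is the pull-back of $(\beta\alpha'-\alpha\beta')\,dx\wedge dy\wedge dt$ by $F_n$. Its integral is $-2\delta$ times the area of the square. On $B_j$, the second integrand is the pull-back of the form
$$\kappa_j\wedge\big(2\varphi(z)\,dz\wedge dx_j+d\kappa_j\big)$$
on $W$. This form does not depend on $n$ and vanishes near $\{z=\frac12\}$, and away from that set $B_j\to W$ is an $n$-sheeted cover. Therefore
\begin{equation}\label{total}
\int_{W_n}\theta\wedge d\theta=-2\delta\,(4\pi n/5)^2+An,
\end{equation}
where $A$ does not depend on $n$.

\subsubsection{Passage to a component}
The deck transformations $t\mapsto t+k$ permute the components of $W_n$ transitively, and each component is a copy of $W'_n$. Under $F_n$ these transformations correspond to translations of the target. So $F_n$ has the same degree on every component, and there are at most $|\delta|$ components. This gives the bounds on $[W'_n:W]$. Applying Lemma \ref{hopf} to each component and using \eqref{total}, we get
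$$|\delta|\cdot\SV(W'_n)\,\geq\,2|\delta|\,(4\pi n/5)^2-|A|\,n.$$
Since $2(4\pi/5)^2>12$, Theorem \ref{growth} follows. \qed

\section{Hyperbolic pieces virtually supply admissible maps}\label{Sec-existence}

The remaining ingredient is the following theorem. We first deduce the main result from it.

\begin{theorem}\label{existence}
A closed connected oriented irreducible $3$-manifold with a hyperbolic piece has a finite cover that carries an admissible map.
\end{theorem}

\subsection{Proof of Theorem \ref{quadratic}}
Write $M=L\,\#\,R$, where $L$ is irreducible and has a hyperbolic piece, and $R$ may be a sphere. Theorem \ref{existence} gives a finite cover $W$ of $L$ with an admissible map. Let $W'_n$ be as in Theorem \ref{growth}, and put $m_n=[W'_n:L]$. Then $m_n\to\infty$ and $m_n\leq4n\,[W:L]$.

Pull back $W'_n\to L$ along the degree-one pinch $M\to L$. The result is a connected $m_n$-sheeted cover of $M$ with a degree-one map to $W'_n$. For large $n$, its Seifert volume is at least
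$$12n^2\,\geq\,\frac{3}{4\,[W:L]^2}\cdot m_n^2.$$
As $n$ runs through the large powers of $2$, these covers form a tower. \qed

\subsection{Cosets and convex sets}
Let $\Gamma$ be a torsion-free lattice. Our first lemma is a form of Minasyan's observation \cite{Mi} that double coset separability controls intersections of profinite closures. We include the argument.

\begin{lemma}\label{cosets}
If finitely many left cosets of convex cocompact subgroups of $\Gamma$ have no common element, then neither do their images in some finite quotient of $\Gamma$.
\end{lemma}

\begin{proof}
Bars denote closures in the profinite completion of $\Gamma$. Let $X=gH$ and $Y=g'H'$, with $H$ and $H'$ finitely generated. If $X\cap Y=\emptyset$, then $g^{-1}g'\notin HH'$, so $\overline X\cap\overline Y=\emptyset$ by Theorem \ref{separability}.

In general, let $w\in\overline X\cap\overline Y$, and let $Z$ be any coset of a finite-index normal subgroup with $w\in\overline Z$. As $\overline Z$ is open, $X\cap Z$ and $Y\cap Z$ are cosets of finitely generated subgroups whose closures contain $w$. By the first case, $X\cap Y\cap Z\neq\emptyset$. Thus $\overline X\cap\overline Y=\overline{X\cap Y}$.

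Intersections of convex cocompact subgroups of $\Gamma$ are convex cocompact (see \cite{SS}). By induction, the closures of the given cosets have no common point. By compactness, this is already seen in a finite quotient.
\end{proof}

The second lemma is a simple combination theorem of the kind proved by Gitik \cite{Gi} and Baker--Cooper \cite{BC}. The alternative \eqref{alternative} in its proof is an elementary analogue of Behrstock's inequality \cite{Be}.

\begin{lemma}\label{forest}
Consider two families of nonempty open convex subsets of $\Hi^3$, such that distinct members of the same family are at distance greater than $4$. Then every component of the union of all the members is contractible.
\end{lemma}

\begin{proof}
The nerve of this open cover is a bipartite graph. By the nerve theorem, it suffices to show that the graph has no cycle. Suppose that $A_1,\dots,A_m$ are the vertices of an embedded cycle, with indices modulo $m$. Choose $v\in A_1\cap A_2$, and let $p_k$ be the point of $\overline{A_k}$ nearest to $v$. We claim that for each $k$,
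\begin{equation}\label{alternative}
\dist(p_{k+1},A_k)\leq2\qquad\text{or}\qquad\dist(p_k,A_{k+1})\leq2.
\end{equation}

Take $w\in A_k\cap A_{k+1}$. Either $p_k\in\{v,w\}$, or the triangle $vp_kw$ has angle at least $\pi/2$ at $p_k$. So the segment $[v,w]$ contains a point $e_k$ within $\log(1+\sqrt2)<1$ of $p_k$. Likewise it contains a point $e_{k+1}$ within $1$ of $p_{k+1}$. If $e_{k+1}\in[e_k,w]$, then $e_{k+1}$ lies in the $1$-neighborhood of $A_k$, because that neighborhood is convex. This gives the first inequality. Otherwise $e_k\in[e_{k+1},w]$, which gives the second.

Since $\dist(A_{k-1},A_{k+1})>4$, no point is within $2$ of both of these sets. By \eqref{alternative}, therefore, $\dist(p_k,A_{k-1})\leq2$ implies $\dist(p_{k+1},A_k)\leq2$. Starting from $p_2=v\in A_1$ and going around the cycle, we reach $\dist(p_1,A_m)\leq2$. But $p_1=v\in A_2$, a contradiction.
\end{proof}

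\subsection{Proof of Theorem \ref{existence}}
Let $\Hi^3/\Gamma$ be a hyperbolic piece of the given manifold $M$.

\subsubsection{Three crossing surfaces}
Use the Klein model of $\Hi^3$, the unit ball with coordinates $\xi=(\xi_1,\xi_2,\xi_3)$. For $i=1,2,3$, apply Theorem \ref{ubiquity} to the planes $\xi_i=\pm\frac14$, obtaining $S_i$ and $H_i$. The convex hull of $S_i$ lies between these planes. Let $C_i$ be its open $\epsilon$-neighborhood, with $\epsilon$ so small that $C_i\subset\{|\xi_i|<\frac12\}$. The set $C_i$ is convex and $H_i$-invariant. It lies within bounded distance of the convex hull of the limit set of $H_i$, so $\overline{C_i}/H_i$ is compact. As $\Gamma$ acts properly, it follows that
\begin{equation}\label{finite}
\text{a compact set meets $gC_i$ for only finitely many cosets $gH_i$ in $\Gamma$.}
\end{equation}

The complement of $C_i$ is the disjoint union of two closed $H_i$-invariant sets, one on each side of $S_i$. Working in $\Hi^3/H_i$, choose a smooth $H_i$-invariant function $u_i\co\Hi^3\to[0,1]$ for which these sets are exactly $u_i^{-1}(0)$ and $u_i^{-1}(1)$. Label them so that $u_i=0$ for $\xi_i\leq-\frac12$ and $u_i=1$ for $\xi_i\geq\frac12$. Note that $du_i=0$ outside $C_i$.

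The cube $[-\frac12,\frac12]^3$ is a compact subset of the ball, and it contains $C=C_1\cap C_2\cap C_3$. The map $(u_1,u_2,u_3)$ sends each face of this cube into the corresponding face of $[0,1]^3$. So does its straight-line homotopy to $\xi\mapsto\xi+(\frac12,\frac12,\frac12)$. It therefore has degree one relative to the boundary, and
\begin{equation}\label{one}
\int_C du_1\wedge du_2\wedge du_3=1.
\end{equation}

\subsubsection{Separating the translates}
We claim that $\Gamma$ has a finite-index normal subgroup $\Gamma'$ with the following properties.
\begin{itemize}
\item[(a)] If $g\in\Gamma'$ and $\dist(C_i,gC_i)\leq4$, then $g\in H_i$.
\item[(b)] If $g_1,g_2,g_3\in\Gamma'$ and $\bigcap_i g_iC_i\neq\emptyset$, then $\bigcap_i g_iH_i\neq\emptyset$.
\end{itemize}
Take a compact ball $B$ whose $H_i$-translates cover the $5$-neighborhood of $C_i$, for each $i$. Let $\mathcal X$ be the set of all cosets $gH_i$, for $i=1,2,3$, such that $gC_i$ meets $B$. It is finite by \eqref{finite}. By Lemma \ref{cosets}, we can choose $\Gamma'$ so that members of $\mathcal X$ have a common element whenever their images in $\Gamma/\Gamma'$ do.

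Suppose that some sets $g_jC_{i_j}$, with $g_j\in\Gamma'$, all meet one translate $\gamma B$, where $\gamma\in\Gamma$. The cosets $\gamma^{-1}g_jH_{i_j}$ belong to $\mathcal X$, and their images all contain the image of $\gamma^{-1}$. So the cosets $g_jH_{i_j}$ have a common element. By the choice of $B$, this applies to the two sets in (a) and to the three sets in (b). The claim follows.

\subsubsection{Construction of the map}
Define $f_i\co\Hi^3\to\R/\Z$ to be $u_i\circ g^{-1}$ on $gC_i$, for $g\in\Gamma'$, and to be $0$ elsewhere. By (a), this is well defined. It is smooth, since it equals $u_i\circ g^{-1}$ modulo $\Z$ on the whole $2$-neighborhood of $gC_i$. It descends to a map
$$f_i\co V'=\Hi^3/\Gamma'\longrightarrow\R/\Z.$$
The set $U_i\subset V'$ where $f_i\neq0$ is a copy of $C_i/(H_i\cap\Gamma')$, and it has compact closure.

By (b), each component of the preimage of $U_1\cap U_2\cap U_3$ in $\Hi^3$ has the form $\gamma C$, where $\gamma\in\Gamma$ and $f_i=u_i\circ\gamma^{-1}$ on $\gamma C$ for all three $i$. These components are bounded and $\Gamma'$ is torsion-free, so they project injectively to $V'$. Since $\Gamma$ preserves orientation, \eqref{one} shows that each component of $U_1\cap U_2\cap U_3$ contributes $1$ to the integral of $df_1\wedge df_2\wedge df_3$. There is at least one component, and the form vanishes elsewhere. Hence
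\begin{equation}\label{positive}
\int_{V'}df_1\wedge df_2\wedge df_3>0.
\end{equation}

\subsubsection{Verification of the lifting property}
Fix $i\in\{1,2\}$. For either sign, the preimage of $T^2\setminus o$ under $(\pm f_i,f_3)$ is the connected open set
$$K_i=U_i\cup U_3.$$
By (a) and Lemma \ref{forest}, the components of its preimage in $\Hi^3$ are contractible. So $\pi_1K_i$ is a subgroup of $\Gamma'$. By \eqref{finite} and the compactness of $\overline{C_3}/(H_3\cap\Gamma')$, the set $U_i\cap U_3$ has finitely many components. As $\pi_1U_i$ and $\pi_1U_3$ are finitely generated, van Kampen's theorem shows that $\pi_1K_i$ is finitely generated.

The two maps $(\pm f_i,f_3)$ give two actions of $\pi_1K_i$ on the fiber of $q$. Their common kernel $\Lambda_i$ has finite index in $\pi_1K_i$, so it is separable by Theorem \ref{separability}. Separating $\Lambda_i$ from representatives of its other cosets in $\pi_1K_i$, we find a finite-index normal subgroup $\Gamma''\subset\Gamma'$ with
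$$\Gamma''\cap\pi_1K_i\subset\Lambda_i\qquad\text{for }i=1,2.$$
Every component of the preimage of $K_i$ in $V''=\Hi^3/\Gamma''$ is the regular cover of $K_i$ corresponding to $\Gamma''\cap\pi_1K_i$. Thus all four maps $(\pm f_1,f_3)$, $(\pm f_2,f_3)$ become liftable on $V''$.

By Theorem \ref{efficiency}, some connected finite cover $W$ of $M$ contains a finite cover of $V''$ as an open subset. Pull $f_1,f_2,f_3$ back to this subset. They have compact support there, so they extend by zero to smooth maps $x,y,z\co W\to\R/\Z$. The map $(x,y,z)$ has nonzero degree by \eqref{positive}. The maps $(\pm x,z)$ and $(\pm y,z)$ send the rest of $W$ to $o$, so they are still liftable. Hence $(x,y,z)$ is admissible. \qed

\section{On growth rates}\label{Sec-rates}

It is asked in \cite[Section 6]{DLSW} which growth types of the Seifert volume occur in towers of finite covers, and it is noted there that the growth is at most exponential. The exponent in Theorem \ref{quadratic} comes from the area enclosed by a plane curve of length proportional to $n$. By the isoperimetric inequality, rearranging the blocks in Section \ref{Sec-growth} cannot improve it. We do not settle the following question.

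\begin{problem}
Does every closed oriented $3$-manifold of positive simplicial volume have a tower of finite covers along which the Seifert volume grows exponentially in the degree?
\end{problem}

\end{document}
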